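\documentclass[prd,onecolumn,aps,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\head}[1]{\medskip{\it\textbf{\boldmath #1}.---}\ }
\newcommand{\Imag}{{\rm Im}}
\newcommand{\Real}{{\rm Re}}

\begin{document}

\title{Three-Loop Electron EDM from the Baryogenesis Phase\\ of the General Two Higgs Doublet Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The general two Higgs doublet model (G2HDM) can drive electroweak baryogenesis through its extra top Yukawa coupling $\rho_{tt}$. The accompanying two-loop electron electric dipole moment (EDM) can be cancelled by tuning $\rho_{ee}$, or removed by switching off both $\rho_{ee}$ and Higgs mixing. What is left in the second case? Existing estimates pass through the top dipole moments and are of four-loop order. We compute the leading effect, which comes at three loops. The term of order $\eta_7\rho_{tt}$, with $\eta_7$ a Higgs quartic coupling, reduces to a single momentum integral for arbitrary $H$, $A$, $H^\pm$ masses. For $m_H=m_A$ it is the complete three-loop result. For degenerate scalars at 350~GeV, with $\eta_3=4$ and $\rho_{ee}(m_t)=0$, we find $d_e=-2.2\times10^{-29}\,\Imag(\eta_7\rho_{tt})\;e$\,cm. The JILA bound then requires $|\Imag(\eta_7\rho_{tt})|<0.18$, and a published reference point lies within a factor of two of this limit. The top loop also generates $\rho_{ee}=-r(\lambda_e/\lambda_t)\rho_{tt}^*$, the form assumed in the cancellation ansatz. For these aligned parameters, the three-loop term moves the zero of $d_e$ from $r=0$ to $r\simeq0.19$.
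\end{abstract}

\maketitle

A phase that made the baryon asymmetry at the electroweak transition is still in the Lagrangian today. Even if the electron has no direct coupling to the new particles, loops will carry that phase to it.

\section{Prelude: the Electron and the Universe}

The case for a second Higgs doublet with no $Z_2$ symmetry is reviewed by Hou~\cite{Hou}. Higgs quartics of order one allow a first order phase transition, and a complex $\rho_{tt}$ supplies the $CP$ violation for electroweak baryogenesis (EWBG)~\cite{FHS1}. The main obstacle is the electron EDM, which two-loop Barr--Zee diagrams~\cite{BZ} generate. The JILA limit~\cite{JILA} is
\be
|d_e|<4.1\times10^{-30}\;e\,{\rm cm}\qquad(90\%\ {\rm C.L.}).
\label{JILA}
\ee

\head{Cancellation}
One way around this is the ansatz of Fuyuto, Hou and Senaha~\cite{FHS2},
\be
\rho_{ee}=-r\,\frac{\lambda_e}{\lambda_t}\,\rho_{tt}^*,
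\label{ansatz}
\ee
where $\lambda_f=\sqrt2m_f/v$. For Higgs mixing $c_\gamma=0.1$, the top and $W$ loops cancel near $r=0.75$; see Ref.~\cite{HKT} for an update. A different cancellation, between top and charged Higgs loops, is possible without mixing~\cite{KKY}. The two-loop EDM of the G2HDM is now known completely~\cite{Alt}, and its decoupling limit has been studied in Ref.~\cite{Davila}.

\head{No Cancellation}
Aiko, Endo, Kanemura and Mura~\cite{Aiko} proposed a simpler way. They set $\rho_{ee}$ and the Higgs mixing to zero, so that the two-loop EDM is absent. They showed that EWBG still works, and that it is controlled by the rephasing invariant
\be
J=\Imag(\eta_7\rho_{tt}).
\ee
They obtained $d_e$ from the two-loop top dipole moments, which need two more loops to reach the electron. Matsuoka~\cite{Mat} follows the same route. This raises a question:

\smallskip
\quad ``Must $J$ go through four loops to reach the electron?''
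\smallskip

\noindent It need not. Keus~\cite{Keus} has noted that a complex $\eta_7$ enters at three loops, through a scalar loop inserted in Barr--Zee diagrams. To our knowledge the three-loop amplitude of the scenario of Ref.~\cite{Aiko} has not been evaluated. We compute it here, including the diagrams in which the top loop is the insertion. It is as large as the present limit for $|J|\simeq0.2$.

In Sec.~II we define the model and state the result. Sec.~III derives it and checks it against known two-loop amplitudes. In Sec.~IV we confront it with Eq.~(\ref{JILA}) and revisit the ansatz. We conclude in Sec.~V.

\section{Aligned G2HDM and the Three-Loop EDM}

\head{Couplings}
We use the Higgs basis and the notation of Ref.~\cite{Hou}, but allow complex quartics:
\begin{align}
V={}&\mu_{11}^2|\Phi|^2+\mu_{22}^2|\Phi'|^2-(\mu_{12}^2\Phi^\dagger\Phi'+{\rm h.c.})
+\tfrac12\eta_1|\Phi|^4+\tfrac12\eta_2|\Phi'|^4+\eta_3|\Phi|^2|\Phi'|^2\notag\\
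&+\eta_4|\Phi^\dagger\Phi'|^2+\big[\tfrac12\eta_5(\Phi^\dagger\Phi')^2+(\eta_6|\Phi|^2+\eta_7|\Phi'|^2)\Phi^\dagger\Phi'+{\rm h.c.}\big],\\
-{\cal L}_Y={}&\bar Q_3(\lambda_t\tilde\Phi+\rho_{tt}\tilde\Phi')t_R+\bar L(\lambda_e\Phi+\rho_{ee}\Phi')e_R+{\rm h.c.}
\end{align}
In unitary gauge, $\Phi=(0,(v+h)/\sqrt2)$ and $\Phi'=(H^+,(H+iA)/\sqrt2)$. We rephase $\Phi'$ to make $\eta_5$ real. Without mixing, the masses are
\be
m_+^2=\mu_{22}^2+\tfrac12\eta_3v^2,\qquad m_{H,A}^2=m_+^2+\tfrac12(\eta_4\pm\eta_5)v^2 .
\ee
We neglect $m_b$ and CKM mixing, and work to first order in $m_e$.

No symmetry keeps $\eta_6$ or $\rho_{ee}$ at zero, so their vanishing must be stated as renormalization conditions:
\begin{enumerate}
\item[(i)] $\mu_{12}^2$ and $\eta_6$ are fixed so that $\langle\Phi'\rangle=0$ and the $h$--$H$ and $h$--$A$ two-point functions vanish at zero momentum. This is the scheme of Ref.~\cite{Aiko}.
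\item[(ii)] The $\Phi$--$\Phi'$ kinetic mixing is subtracted in $\overline{\rm MS}$. All extra Yukawa couplings other than $\rho_{tt}$ vanish at a scale $\mu_0$.
\end{enumerate}

\head{The Result}
Let $Q^2$ be a Euclidean momentum squared, and write
\be
D_i=\frac1{Q^2+m_i^2},\qquad \Delta_{ij}=x\,m_i^2+\bar x\,m_j^2+x\bar x\,Q^2,\qquad \bar x=1-x .
\ee
With $x$ integrated from 0 to 1, the scalar loop brings in
\begin{gather}
\beta_i=(m_i^2-\mu_{22}^2)\!\int\! dx\,\ln\frac{\Delta_{ii}}{m_i^2},\qquad \Sigma=2\beta_++3\beta_H+\beta_A,\notag\\
\omega_{ij}=\int\! dx\,(2x-1)\ln\Delta_{ij},\qquad \sigma_{ij}=\int\! dx\,\frac{2x^2\bar x}{\Delta_{ij}},
\end{gather}
and the top loop brings in
\begin{gather}
\ell_0=\int\! dx\,\ln\frac{\Delta_{tt}}{\mu_0^2},\qquad \ell_+=\int\! dx\,2x\ln\frac{\Delta_{tb}}{\mu_0^2},\notag\\
\tau_P=\int\!\frac{dx}{\Delta_{tt}},\qquad \tau_S=\int\! dx\,\frac{1-2x\bar x}{\Delta_{tt}},\qquad
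\tau_+=\int\! dx\,\frac{x(1+x)(x-\frac13)}{\Delta_{tb}} .
\end{gather}
With $s=\sin\theta_W$ and $c=\cos\theta_W$, photon and $Z$ exchange combine into
\be
N_t=1+\frac{(1-4s^2)(3-8s^2)}{32s^2c^2}\,Q^2D_Z,\qquad
N_+=1+\frac{(1-4s^2)(1-2s^2)}{8s^2c^2}\,Q^2D_Z .
\ee

We define $d_e$ by ${\cal L}=-\frac i2d_e\,\bar e\sigma^{\mu\nu}\gamma_5e\,F_{\mu\nu}$, with $D_\mu=\partial_\mu+iq{\cal A}_\mu$ and $q=-e<0$ for the electron. Under conditions (i) and (ii), the three-loop EDM of order $\eta_7\rho_{tt}$ is
\be
d_e=-\frac{e^3m_e\lambda_t}{(16\pi^2)^3}\Big[\Real\,\eta_7\;\Imag\,\rho_{tt}\;I_H+\Imag\,\eta_7\;\Real\,\rho_{tt}\;I_A\Big],
\label{main}
\ee
\be
I_H=\int_0^\infty\! dQ^2\bigg\{\frac83N_t\big[\Sigma\,\tau_PD_hD_H-\omega_{AH}\tau_SD_A\big]+6N_+\ell_0\,\sigma_{++}D_H
-\frac{3Q^2D_WD_+}{4s^2}\big[\ell_+\sigma_{+H}+2\omega_{+H}\tau_+\big]\bigg\}.
\label{IH}
\ee
The integral $I_A$ follows by exchanging $H\leftrightarrow A$ everywhere, including in $\Sigma$. Both integrals converge.

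If $m_H=m_A$, the bracket in Eq.~(\ref{main}) equals $J\,I_H$, and there is no other contribution through three loops. If $m_H\ne m_A$, there are also three-loop terms in $\Imag(\eta_5\rho_{tt}^2)$ and $\Imag(\eta_5^*\eta_7^2)$, which we do not compute.

\section{Three Loops, One at a Time}

Since $d_e$ is odd under complex conjugation of the couplings, only the two products in Eq.~(\ref{main}) can occur at order $\eta_7\rho_{tt}$. They are exchanged by $\Phi'\to i\Phi'$, which also exchanges $H$ and $A$. It is therefore enough to take $\eta_7$ real and $\rho_{tt}=i\rho$ with $\rho$ real. The interactions odd in $\Phi'$ are then
\be
{\cal L}_{\rm odd}=-\eta_7(v+h)H\Big[H^+H^-+\frac{H^2+A^2}2\Big]
-\frac{\rho}{\sqrt2}\big(H\,\bar ti\gamma_5t+A\,\bar tt\big)+\big(i\rho H^-\bar b_Lt_R+{\rm h.c.}\big).
\label{odd}
\ee
The external field $F$ is constant and is kept to first order. We write $F\!\cdot\!V=F^{\mu\nu}(\partial_\mu V_\nu-\partial_\nu V_\mu)$ and $\sigma F=\sigma^{\mu\nu}F_{\mu\nu}$. The sign of the dual tensor is fixed by $\sigma\tilde F=i\gamma_5\,\sigma F$.

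\head{Which Diagrams}
In any diagram, keep only the $\Phi'$ lines and the quark loops they touch. Take a connected piece of this subgraph, with $n_7$, $n_\rho$ and $n_2$ vertices of type $\eta_7$, $\rho_{tt}$ and $\eta_2$. Within the subgraph these vertices have three, three and four lines, and all other vertices have two. By Euler's formula the piece has
\be
L=1+\tfrac12(n_7+n_\rho)+n_2
\ee
loops.

Each piece has an even number of $\Phi'$-odd vertices, so at order $\eta_7\rho_{tt}$ both vertices lie in the same piece. For $\eta_5=0$, a piece with both kinds of vertex is needed at any order. The reason is that each piece conserves $\Phi'$ number, so a piece with only one kind has a real coupling factor. Hence $L\ge2$. Equality holds only for $n_7=n_\rho=1$ and $n_2=0$. The piece is then a \emph{dumbbell}: a scalar loop and a top loop joined by one $\Phi'$ propagator.

The electron line must be attached twice to acquire a dipole moment, which costs a third loop. Thus $d_e$ starts at three loops, and for $\eta_5=0$ the order $\eta_7\rho_{tt}$ exhausts that level.

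By condition (i), either loop of the dumbbell vanishes if it has no leg besides the connecting line. It also vanishes if its only other leg is the external photon, since no scalar is linear in $F_{\mu\nu}$. So each loop receives exactly one of the two bosons emitted by the electron. We need only the source that each loop provides for $\Phi'$, to first order in $h$, $\gamma$, $Z$ or $W$, in the background $F$.

Neither loop contains a gauge propagator, so these sources are gauge covariant and we may use unitary gauge. The one-loop counterterms split into a part proportional to $\eta_7$ and a part proportional to $\rho_{tt}^*$. We include each part with its own loop.

\head{Longitudinal Sources Are Yukawa Couplings}
Some sources involve the divergence of a gauge field. They can be written as
\be
{\cal L}_\delta=m_Z\,\delta^0\,\partial^\mu Z_\mu-\big(im_W\,\delta^-D^\mu W^+_\mu+{\rm h.c.}\big),
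\label{Ldelta}
\ee
with $\delta^0$ and $\delta^\pm$ linear in $\Phi'$. This is the term linear in the gauge fields of $(D^\mu\delta)^\dagger D_\mu\Phi+{\rm h.c.}$, where $\delta=(\delta^+,i\delta^0/\sqrt2)$ points along the Goldstone directions.

Contracting $k^\mu$ with a unitary gauge propagator removes its pole and leaves the divergence of the lepton current. Equivalently, by the equation of motion of $\Phi$,
\be
{\cal L}_\delta\ \to\ \lambda_e\,\bar\nu_Le_R\,\delta^++i\frac{m_e}{v}\,\bar e_Le_R\,\delta^0+{\rm h.c.}
\label{yuk}
\ee
Terms in which the lepton propagator is cancelled are odd in the loop momentum and vanish. A longitudinal source thus acts as a momentum-dependent $\rho_{ee}$.

\head{The Scalar Loop}
From Eq.~(\ref{odd}), the term linear in $\Phi'$ is
\be
{\cal L}_7=-\eta_7(v+h)\Big[H\big\langle H^+H^-+\tfrac32H^2+\tfrac12A^2\big\rangle+A\langle AH\rangle+\big(H^-\langle H^+H\rangle+{\rm h.c.}\big)\Big].
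\ee
The field $h$ shifts each $m_i^2$ by $2(m_i^2-\mu_{22}^2)h/v$. After the subtraction at $Q^2=0$ required by (i), the scalar bubble gives $\delta\langle|\chi_i|^2\rangle=2\beta_ih/(16\pi^2v)$ for $\chi_i=H^+,H,A$.

Next let a vector field enter as $D_\mu\chi_i\supset i{\cal V}_\mu\chi_j$, and let the two scalars have charges $q_i$ and $q_j$. We work in Euclidean space, in the Fock--Schwinger gauge ${\cal A}_\mu=-\frac12F_{\mu\nu}y_\nu$~\cite{NSVZ}. A scalar propagator with one end at the origin then equals the free one, $G_i(y)$, up to ${\cal O}(F^2)$. First order perturbation theory gives
\be
\delta\langle\chi_i\chi_j^*\rangle(0)=\int\! d^4y\,\Big[i{\cal V}_\mu\big(G_i\partial_\mu G_j-G_j\partial_\mu G_i\big)-(q_i+q_j)\,{\cal A}_\mu{\cal V}_\mu\,G_iG_j\Big].
\ee
The round bracket is the gradient of a radial function $R(y)$. The Fourier transforms of $G_iG_j$ and $R$ are $-\int dx\ln\Delta_{ij}/16\pi^2$ (up to a constant) and $-\omega_{ij}/16\pi^2$.

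Integrate by parts and substitute $\partial_\mu{\cal V}_\mu=D_\mu{\cal V}_\mu-i(q_i-q_j){\cal A}_\mu{\cal V}_\mu$. For any radial function $f$ with transform $\hat f$,
\be
\int\! d^4y\,f\,{\cal A}_\mu{\cal V}_\mu=-\frac12\,\frac{d\hat f}{dQ^2}\,F\!\cdot\!{\cal V}.
\label{radial}
\ee
Returning to Minkowski space, we obtain
\be
16\pi^2\,\delta\langle\chi_i\chi_j^*\rangle=-i\omega_{ij}\,D^\mu{\cal V}_\mu-\tfrac12\big(q_i\sigma_{ij}+q_j\sigma_{ji}\big)\,F\!\cdot\!{\cal V}.
\ee

Three cases are needed. For $(ij)=(+H)$, ${\cal V}=gW^+/2$. For $(AH)$, ${\cal V}=im_ZZ/v$. For $(++)$, ${\cal V}=g_+^VV$ with $V=\gamma,Z$, where $g_+^\gamma=e$ and $g_+^Z=(g/c)(\frac12-s^2)$. Therefore
\be
{\cal L}_7=\frac{\eta_7}{16\pi^2}\Big[-\Sigma\,Hh+ev\,\sigma_{++}\sum_Vg_+^V\,H\,F\!\cdot\!V+\frac{egv}4\,\sigma_{+H}\big(H^-F\!\cdot\!W^++{\rm h.c.}\big)\Big]+{\cal L}_{\delta_7},
\label{L7}
\ee
\be
\delta_7^+=-\frac{\eta_7\,\omega_{+H}}{16\pi^2}H^+,\qquad \delta_7^0=-\frac{\eta_7\,\omega_{AH}}{16\pi^2}A .
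\ee

\head{The Top Loop}
The top couples only to the doublet $\Phi+(\rho_{tt}^*/\lambda_t)\Phi'$, so its effective action is the Standard Model one with this shifted argument. The Goldstone components of the shift are $G^+=-i\rho H^+/\lambda_t$ and $G^0=-\rho H/\lambda_t$.

The $t\bar b$ and $t\bar t$ bubbles correct the Goldstone kinetic terms by the $\overline{\rm MS}$ factors $-3\lambda_t^2\ell_+/16\pi^2$ and $-3\lambda_t^2\ell_0/16\pi^2$. By gauge invariance, the same factors multiply the Goldstone--vector mixing. This gives Eq.~(\ref{Ldelta}) with
\be
\delta_t^+=\frac{3i\lambda_t\rho\,\ell_+}{16\pi^2}H^+,\qquad \delta_t^0=\frac{3\lambda_t\rho\,\ell_0}{16\pi^2}H .
\label{dt}
\ee
There is also an $h$--$A$ mixing, whose form will not matter.

The terms linear in $F$ are the standard Barr--Zee vertices~\cite{BZ,BCK,Abe}. In our conventions they read
\be
{\cal L}_t^F=\frac{3e\lambda_tv\rho}{16\pi^2}\bigg\{Q_t\sum_Vg_t^V\big[\tau_PH\,\tilde F\!\cdot\!V+\tau_SA\,F\!\cdot\!V\big]
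-\frac g2\bigg[iH^-\!\!\int\! dx\,\frac{x(x-\frac13)}{\Delta_{tb}}\,(xF-i\tilde F)\!\cdot\!W^++{\rm h.c.}\bigg]\bigg\},
\label{Lt}
\ee
where $g_f^\gamma=eQ_f$ and $g_f^Z=(g/c)(\frac12T_3^f-Q_fs^2)$ are the vector couplings.

The charged vertex must be separated covariantly from its longitudinal part, so we show that step. The fermion propagator in Fock--Schwinger gauge is
\be
\frac{i(\slashed p+m)}{p^2-m^2}+\frac{iq}4\,\frac{\{\sigma F,\slashed p+m\}}{(p^2-m^2)^2}.
\ee
For ${\cal V}=gW^+/\sqrt2$ with momentum $k$, it gives
\be
\langle\bar bP_Rt\rangle=\frac{3m_t}{16\pi^2}\int\! dx\,x\bigg[\ln\frac{\Delta_{tb}}{\mu_0^2}\,{\rm tr}\,P_R\slashed{\cal V}\slashed k
+\frac{q_tx}{2\Delta_{tb}}\,{\rm tr}\,P_R\,\sigma F\,\slashed{\cal V}\slashed k
+\frac{q_b\bar x}{4\Delta_{tb}}\,{\rm tr}\,P_R\slashed{\cal V}\{\slashed k,\sigma F\}\bigg].
\ee
The three traces are $2i\,\partial^\mu{\cal V}_\mu$, $-2(F-i\tilde F)\!\cdot\!{\cal V}$ and $4i\tilde F\!\cdot\!{\cal V}$. The first term reproduces $\delta_t^+$. Completing $\partial^\mu$ to $D^\mu$ with Eq.~(\ref{radial}) leaves $(q_t-q_b)x\bar x\,F\!\cdot\!{\cal V}/\Delta_{tb}$ in the square bracket. The terms in $F$ then sum to $-(q_tx+q_b\bar x)(xF-i\tilde F)\!\cdot\!{\cal V}/\Delta_{tb}$, as in Eq.~(\ref{Lt}).

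\head{The Electron Loop}
Exchange of a scalar $X$ between the vertices $-yX\bar e_Le_R$ and $\kappa X\,F\!\cdot\!V$ gives
\be
{\cal L}=-K(Q^2)\,\bar e_Le_R\,F\!\cdot\!V+{\rm h.c.},\qquad K=y\kappa D_X .
\ee
Let $V$ couple to the electron through $-\bar e\slashed V(g_LP_L+g_RP_R)e$. The two ways of attaching it give
\be
i{\cal L}_{\rm dip}=2i(g_L+g_R)\int\!\frac{d^4k}{(2\pi)^4}\,\frac{K\,F^{\mu\nu}k_\mu\;\bar e_L\gamma_\nu\slashed k\,e_R}{k^2(k^2-m_V^2)} .
\ee
The $k_\mu k_\nu$ part of the vector propagator drops out against $F^{\mu\nu}k_\mu$. Averaging over angles, using $F^{\mu\nu}\gamma_\nu\gamma_\mu=i\sigma F$, and rotating to Euclidean space, we find
\be
d_e=-\frac{g_L+g_R}{16\pi^2}\int_0^\infty\! dQ^2\;Q^2D_V\;\Imag\,K .
\label{master}
\ee
Replacing $F$ by $\tilde F$ multiplies $K$ by $i$. For the charged vertex $-K\bar\nu_Le_R\,F\!\cdot\!W^+$, only one attachment exists, and $g_L+g_R$ becomes $g/\sqrt2$.

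\head{Joining the Loops}
We now join a scalar loop source to a top loop source with an $H$, $A$ or $H^+$ propagator. Five pairings are linear in both $F$ and $m_e$. They are listed in Table~\ref{tab:K}.

\begin{table}[h]
\caption{The five contributions to Eq.~(\ref{master}), with $\epsilon=e\,m_e\lambda_t\eta_7\rho/(16\pi^2)^2$.}
\label{tab:K}
\begin{ruledtabular}
\begin{tabular}{ccccc}
 & scalar loop & top loop & $V$ & $\Imag K/\epsilon$\\ \hline
1 & $Hh$ & $H\,\tilde F\!\cdot\!V$ & $\gamma,Z$ & $-3Q_tg_t^V\,\Sigma\,\tau_PD_hD_H$\\
2 & $\delta_7^0$ & $A\,F\!\cdot\!V$ & $\gamma,Z$ & $+3Q_tg_t^V\,\omega_{AH}\tau_SD_A$\\
3 & $H\,F\!\cdot\!V$ & $\delta_t^0$ & $\gamma,Z$ & $-3g_+^V\,\ell_0\sigma_{++}D_H$\\
4 & $H^-F\!\cdot\!W^+$ & $\delta_t^+$ & $W$ & $-3g\,\ell_+\sigma_{+H}D_+/(2\sqrt2)$\\
5 & $\delta_7^+$ & $H^-(xF-i\tilde F)\!\cdot\!W^+$ & $W$ & $-3g\,\omega_{+H}\tau_+D_+/\sqrt2$
\end{tabular}
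\end{ruledtabular}
\end{table}

The other pairings do not contribute:
\begin{itemize}
\item Two sources linear in $F$ give ${\cal O}(F^2)$.
\item A source for $H$ cannot be joined to a source for $A$.
\item An $h$ mixing joined to a $\delta^0$ puts two Yukawa vertices on the electron line. A dipole needs an odd number of chirality flips, so this is ${\cal O}(m_e^3)$.
\item Joining $\delta_7^+$ to $\delta_t^+$ gives $i\,(D^\mu W^-_\mu)\,f(D^2)\,(D^\nu W^+_\nu)$ with $f$ real. This cancels against its Hermitian conjugate, also in the background field.
\end{itemize}
For $V=\gamma,Z$ we have $g_L+g_R=2g_e^V$, and
\be
\sum_Vg_e^Vg_t^V\,Q^2D_V=-e^2Q_tN_t,\qquad \sum_Vg_e^Vg_+^V\,Q^2D_V=-e^2N_+ .
\ee
Inserting Table~\ref{tab:K} into Eq.~(\ref{master}) gives the five terms of Eq.~(\ref{IH}). This completes the derivation.

\head{Checks}
If the inserted form factor is replaced by a constant $\eta_6$ or $\rho_{ee}$, each row must become a known two-loop amplitude. We compare with the arXiv version of Ref.~\cite{Alt}.

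In row 1, the replacement $\eta_7\rho\,\Sigma/16\pi^2\to v^2\,\Imag(\eta_6\rho_{tt})$ gives, for photon exchange,
\be
\frac{d_e}e=-\frac{\alpha\,m_e\,\Imag(\eta_6\rho_{tt})}{12\pi^3\lambda_t}\;m_t^2\int_0^\infty\! dQ^2\,\tau_PD_hD_H .
\label{two}
\ee
This and row 2 agree with the photon terms of their Eq.~(21). Row 3 agrees with their Eqs.~(42) and (44). Row 4, which we compared at equal scalar masses, agrees with their Eq.~(46). Row 5 agrees with their Eq.~(27), since direct integration gives
\be
3m^2\int_0^\infty\!\frac{dQ^2\,\tau_+}{Q^2+m^2}=\frac{29}4-\tilde f_5\Big(\frac{m_t^2}{m^2}\Big),
\ee
with $\tilde f_5$ their loop function. Signs and normalizations agree in every case.

The insertions can be checked too. At large $Q^2$, $\Sigma\to(3\eta_3+2\eta_4+\eta_5)v^2\ln Q^2$. This reproduces the terms $(6\eta_3+4\eta_4+2\eta_5)\eta_7$ in the known $16\pi^2\,d\eta_6/d\ln\mu$~\cite{Branco}. At $Q^2=0$, $\ell_0-\ell_+=\frac12$, so the two Goldstone kinetic factors differ by the familiar $\Delta\rho=3m_t^2/(16\pi^2v^2)$.

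\section{Baryogenesis Meets the JILA Bound}

We now take $m_H=m_A=m_+=M$, as in the EWBG benchmarks of Refs.~\cite{FHS1,Aiko}. Then $\omega_{ij}=0$, all $\sigma_{ij}$ equal one function $\sigma$, and $\Sigma=3\eta_3v^2\int dx\ln(\Delta_{++}/M^2)$. The complete three-loop EDM is
\be
d_e=-\frac{e^3m_e\lambda_tJ}{(16\pi^2)^3}\int_0^\infty\!\frac{dQ^2}{Q^2+M^2}\bigg\{\frac83N_t\,\Sigma\,\tau_PD_h+6\sigma\Big[N_+\ell_0-\frac{Q^2D_W}{8s^2}\,\ell_+\Big]\bigg\}.
\label{deg}
\ee

\head{No Accidental Zero}
Suppose $\eta_3\ge0$ and $\mu_0\le m_t$. Then $\Sigma\ge0$ and $\ell_0>0$ for $Q^2>0$. By the symmetry $x\leftrightarrow\bar x$, $\ell_0=\int dx\,2x\ln(\Delta_{tt}/\mu_0^2)$, which exceeds $\ell_+$. Since $\frac18<s^2<\frac14$, we also have $N_t,N_+\ge1$ and $Q^2D_W/8s^2<1$.

The integrand of Eq.~(\ref{deg}) is therefore positive. Under these conditions $d_e$ has the sign of $-J$, and no value of $M$ makes it vanish. Its first term grows with $\eta_3$, the coupling that makes the phase transition first order.

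\head{Numbers}
We take $m_t=173$, $v=246$, $m_h=125$, $m_Z=91.2$ and $m_W=80.4$~GeV, with $s^2=0.23$ and $\alpha=1/128$. All $x$ integrals are elementary. For equal masses $m$, set $u=Q^2/m^2$, $w=\sqrt{1+4/u}$ and $\Lambda=\ln[(w+1)/(w-1)]$. Then
\be
\int\! dx\ln\frac{\Delta}{m^2}=w\Lambda-2,\qquad \int\! dx\,\frac{m^2}{\Delta}=\frac{2\Lambda}{uw},\qquad Q^2\sigma=1-\frac{2\Lambda}{uw}.
\ee
With $u=Q^2/m_t^2$, one has $\ell_+=\ln(m_t^2/\mu_0^2)+(1+1/u)^2\ln(1+u)-1/u-2$.

Write the integral in Eq.~(\ref{deg}) as
\be
\frac1{M^2}\int d\ln Q^2\,\Big[\frac{\eta_3v^2}{2M^2}\,f_1+f_2-f_3\ln\frac{\mu_0^2}{m_t^2}\Big].
\ee
The $f_i$ are smooth in $\ln Q^2$, so the trapezoidal rule with one node per decade is enough. Table~\ref{tab:f} lists the nodes for $M=350$~GeV. Shifting them by half a decade gives 9.67, 1.41 and 1.08 for the three integrals, a change below 1\%.

\begin{table}[h]
\caption{Integrands for $M=350$~GeV at $Q^2=10^n\,m_t^2$. The last column is the sum times $\ln10$.}
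\label{tab:f}
\begin{ruledtabular}
\begin{tabular}{c|cccccccc|c}
$n$ & $-2$ & $-1$ & 0 & 1 & 2 & 3 & 4 & 5 & integral\\ \hline
$f_1$ & 0.000 & 0.041 & 1.199 & 2.558 & 0.362 & 0.013 & 0.000 & 0.000 & 9.61\\
$f_2$ & 0.000 & 0.002 & 0.048 & 0.256 & 0.237 & 0.056 & 0.009 & 0.001 & 1.40\\
$f_3$ & 0.002 & 0.020 & 0.108 & 0.239 & 0.087 & 0.011 & 0.001 & 0.000 & 1.08
\end{tabular}
\end{ruledtabular}
\end{table}

The prefactor is $e^2m_e\lambda_t/(16\pi^2)^3=2.50\times10^{-25}$~cm\,GeV$^2$. Hence
\be
d_e=-J\,\Big[a\,\eta_3+b-c_0\ln\frac{\mu_0}{m_t}\Big]\times10^{-30}\;e\,{\rm cm},
\label{num}
\ee
with the coefficients of Table~\ref{tab:abc}.

\begin{table}[h]
\caption{Coefficients in Eq.~(\ref{num}), from the same rule.}
\label{tab:abc}
\begin{ruledtabular}
\begin{tabular}{c|cccc}
$M$ (GeV) & 250 & 350 & 500 & 600\\ \hline
$a$ & 11.1 & 4.85 & 1.90 & 1.15\\
$b$ & 4.45 & 2.87 & 1.79 & 1.40\\
$c_0$ & 8.95 & 4.41 & 2.10 & 1.44
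\end{tabular}
\end{ruledtabular}
\end{table}

\head{Baryogenesis Parameters}
A reference point of Ref.~\cite{Aiko} has $M=350$~GeV and $\mu_{22}=30$~GeV, hence $\eta_3=4.0$. It takes $\rho_{tt}=0.1\,e^{i\pi/4}$ and $\eta_7=e^{i\pi/4}$, so $J=0.1$. For $\mu_0=m_t$ we find
\be
d_e=-2.2\times10^{-30}\;e\,{\rm cm},
\ee
about half of the JILA limit. The magnitude ranges from $2.5$ to $1.5\times10^{-30}\;e$\,cm as $\mu_0$ goes from $m_Z$ to 1~TeV.

For these masses, Eq.~(\ref{JILA}) becomes
\be
|\Imag(\eta_7\rho_{tt})|<0.18\quad(\mu_0=m_t),\qquad |\Imag(\eta_7\rho_{tt})|<0.28\quad(\mu_0\le1~{\rm TeV}).
\label{bound}
\ee
This is the range of interest for EWBG. For example, Ref.~\cite{Mat} finds nearly degenerate scalars around 345~GeV with $\eta_3\simeq4$, $|\eta_7|\lesssim0.8$ and $|\rho_{tt}|\lesssim0.4$, which allows $|J|$ up to about 0.3. Under our conditions with $\mu_0=m_t$, a tenfold improvement of Eq.~(\ref{JILA}) would reach $|J|\simeq0.02$.

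\head{The Ansatz from the Top Loop}
By Eqs.~(\ref{yuk}) and (\ref{dt}), $\rho_{ee}(\mu)$ enters together with $3\lambda_e\lambda_t\rho_{tt}^*\,\ell/16\pi^2$, where $\ell=\ell_0$ or $\ell_+$ is evaluated at the scale $\mu$. The sum cannot depend on $\mu$, so
\be
16\pi^2\,\frac{d\rho_{ee}}{d\ln\mu}=6\lambda_e\lambda_t\,\rho_{tt}^*\qquad{\rm at}\ \rho_{ee}=0 .
\ee
This is the Higgs basis form of a known term in the Yukawa running~\cite{Branco}. To first order in the logarithm, its solution is
\be
\rho_{ee}(m_t)=-r\,\frac{\lambda_e}{\lambda_t}\,\rho_{tt}^*,\qquad r=\frac{3\lambda_t^2}{8\pi^2}\ln\frac{\mu_0}{m_t}.
\label{r}
\ee
The hierarchy, the phase and, for $\mu_0>m_t$, the sign assumed in Eq.~(\ref{ansatz}) all arise by themselves. The size is too small for the cancellation at $r\simeq0.75$: a scale of 10--20~TeV gives $r=0.15$--$0.18$.

In the aligned model, however, the zero lies elsewhere. At two loops, Eq.~(\ref{ansatz}) gives an EDM proportional to $rJ$, which vanishes at $r=0$. With the three-loop term, Eq.~(\ref{num}) vanishes at
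\be
r_*=\frac{3\lambda_t^2}{8\pi^2}\,\frac{a\eta_3+b}{c_0}\simeq0.19\qquad(M=350~{\rm GeV},\ \eta_3=4),
\ee
whatever the size and phase of $\eta_7\rho_{tt}$. Formally this corresponds to $\mu_0\simeq30$~TeV, not far from the new scale suggested in Ref.~\cite{Hou}. That translation is only indicative, because $\eta_3$ runs quickly over such a range.

\head{Limits of the Result}
Eq.~(\ref{bound}) holds under conditions (i) and (ii). Since $\eta_6$ and $\rho_{ee}$ are free parameters, their two-loop effects~\cite{Alt} can still be tuned against Eq.~(\ref{main}). By Eq.~(\ref{two}), the three-loop term at the reference point equals the effect of a residual $\eta_6\simeq0.007\,\eta_7$. It is nevertheless comparable to the experimental limit, so it cannot be dropped when $J$ is of order 0.1 and the two-loop terms are small enough to pass that limit.

If the mixing is required to vanish at $Q^2=-m_h^2$ instead of zero, $\Sigma$ increases by a positive constant. For $M=350$~GeV this raises $a$ by about 25\%.

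We have not included four-loop terms, among them the top dipole contribution of Refs.~\cite{Aiko,Mat}. With $\eta_3\simeq4$ and QCD corrections omitted, we estimate an uncertainty of a few tens of percent. We have not recomputed the baryon asymmetry.

\section{Conclusion: a Target for the Next EDM Searches}

Removing the two-loop diagrams does not hide top-driven baryogenesis from the electron. We have found the following.
\begin{itemize}
\item The EDM of the aligned, top-coupled G2HDM starts at three loops. Eqs.~(\ref{main}) and (\ref{IH}) give its $\eta_7\rho_{tt}$ term for any spectrum, and the complete three-loop result for $m_H=m_A$.
\item For degenerate scalars with $\eta_3\ge0$ and $\mu_0\le m_t$, the contributions cannot cancel.
\item At 350~GeV with $\eta_3=4$ and $\mu_0=m_t$, the present limit already requires $|\Imag(\eta_7\rho_{tt})|<0.18$.
\item The top loop generates $\rho_{ee}$ in the form of the cancellation ansatz. For the same masses, the aligned zero lies at $r\simeq0.19$.
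\end{itemize}
The scenario without cancellation is thus already being tested by electron EDM experiments.

\begin{thebibliography}{99}
\bibitem{Hou} W.-S.~Hou, ``Decadal Mission for the New Physics Higgs/Flavor Era,'' arXiv:2109.02557.
\bibitem{FHS1} K.~Fuyuto, W.-S.~Hou and E.~Senaha, Phys. Lett. B \textbf{776}, 402 (2018).
\bibitem{BZ} S.M.~Barr and A.~Zee, Phys. Rev. Lett. \textbf{65}, 21 (1990).
\bibitem{JILA} T.S.~Roussy \textit{et al.}, Science \textbf{381}, 46 (2023).
\bibitem{FHS2} K.~Fuyuto, W.-S.~Hou and E.~Senaha, Phys. Rev. D \textbf{101}, 011901(R) (2020).
\bibitem{HKT} W.-S.~Hou, G.~Kumar and S.~Teunissen, arXiv:2308.04841.
\bibitem{KKY} S.~Kanemura, M.~Kubota and K.~Yagyu, JHEP \textbf{08}, 026 (2020).
\bibitem{Alt} W.~Altmannshofer, B.~Assi, J.~Brod, N.~Hamer, J.~Julio, P.~Uttayarat and D.~Volkov, arXiv:2410.17313.
\bibitem{Davila} J.M.~D\'avila, A.~Karan, E.~Passemar, A.~Pich and L.~Vale Silva, arXiv:2504.16700.
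\bibitem{Aiko} M.~Aiko, M.~Endo, S.~Kanemura and Y.~Mura, JHEP \textbf{07}, 236 (2025) [arXiv:2504.07705].
\bibitem{Mat} Y.~Matsuoka, arXiv:2608.19651.
\bibitem{Keus} V.~Keus, arXiv:2610.28790.
\bibitem{NSVZ} V.A.~Novikov, M.A.~Shifman, A.I.~Vainshtein and V.I.~Zakharov, Fortsch. Phys. \textbf{32}, 585 (1984).
\bibitem{BCK} D.~Bowser-Chao, D.~Chang and W.-Y.~Keung, Phys. Rev. Lett. \textbf{79}, 1988 (1997).
\bibitem{Abe} T.~Abe, J.~Hisano, T.~Kitahara and K.~Tobioka, JHEP \textbf{01}, 106 (2014).
\bibitem{Branco} G.C.~Branco, P.M.~Ferreira, L.~Lavoura, M.N.~Rebelo, M.~Sher and J.P.~Silva, Phys. Rept. \textbf{516}, 1 (2012).
\end{thebibliography}

\end{document}
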